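\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\let\eps=\varepsilon
\let\rho=\varrho
\let\phi=\varphi
\let\setminus=\smallsetminus
\DeclareMathOperator{\ex}{ex}

\title{The codegree Tur\'an density of tight cycles of linear length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the codegree Tur\'an density of the $k$-uniform tight cycle $C_\ell^k$ whenever $\ell$ is coprime to $k$ and exceeds a constant multiple of $k$. It equals $1/2$ if $k$ is even and $\ell>2k$, and it equals $1/3$ if $k$ is odd and $\ell\ge 144k$. Previous results for general~$k$ required $\ell$ to be quadratic in~$k$. We obtain corresponding results for all $\ell$ of order at least $k\gcd(k,\ell)$. We also show that, for even~$k$ and most long cycles of length coprime to $k$, deleting a single edge lowers the density from $1/2$ to exactly $1/3$.
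\end{abstract}

\maketitle

\section{Introduction}

We study minimum degree conditions that force short tight cycles in $k$-uniform hypergraphs, or \emph{$k$-graphs}, where $k\ge3$. For a set $S$ of $k-1$ vertices in a $k$-graph $H$, let $N(S)$ be the set of vertices $v$ for which $S+v$ is an edge. Here and below $S+v$ and $S-v$ stand for $S\cup\{v\}$ and $S\setminus\{v\}$. The \emph{minimum codegree} $\delta_{k-1}(H)$ is the least size of such a set $N(S)$. Let $\ex_{k-1}(n,F)$ be the largest minimum codegree of an $F$-free $k$-graph on $n$ vertices. Mubayi and Zhao~\cite{MZ} introduced the \emph{codegree Tur\'an density}
\[
\gamma(F)=\lim_{n\to\infty}\frac{\ex_{k-1}(n,F)}{n}\,.
\]

For $\ell>k$, the \emph{tight cycle} $C_\ell^k$ has vertex set $\mathbb Z/\ell\mathbb Z$, and its edges are the sets of $k$ consecutive residues. Deleting one edge gives $C_\ell^{k-}$. If $k\mid\ell$, then $C_\ell^k$ is $k$-partite and $\gamma(C_\ell^k)=0$ by a theorem of Erd\H os~\cite{Erdos}. We therefore assume that $k\nmid\ell$, and throughout we write
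\[
g=\gcd(k,\ell)\,.
\]
The basic lower bound is due to Han, Lo, and Sanhueza-Matamala~\cite{HLS} (see also~\cite{MR}).

\begin{exmp}\label{example}
Let $p$ be a prime divisor of $k/g$. Label $n$ vertices as evenly as possible by residues modulo $p$, and take as edges the $k$-sets with label sum $1$. The minimum codegree is at least $\lfloor n/p\rfloor-k+1$. Along a copy of $C_\ell^k$ the labels would have period $k$, and hence period $g$. Every edge of the copy would then have a label sum divisible by $k/g$, which is impossible. Thus $\gamma(C_\ell^k)\ge1/p$.
\end{exmp}

Short cycles have been the difficult ones. The conjecture $\gamma(C_4^3)=1/2$ of Czygrinow and Nagle~\cite{CN} is open. Piga, Sanhueza-Matamala, and Schacht~\cite{PSS} and Ma~\cite{Ma} proved that $\gamma(C_\ell^3)=1/3$ for $\ell\ge10$, and the lengths $5$ and $7$ are the subject of the recent preprint~\cite{C57}.

For general $k$, the known upper bounds need cycles of quadratic length. It was shown in~\cite{HLS} that $\gamma(C_\ell^k)\le1/2$ for $\ell\ge2k^2$, which is sharp when $k/g$ is even. Ma and Rong~\cite{MR} proved that $\gamma(C_\ell^k)\le1/3$ when $k/g$ is odd and $\ell\ge20k^2$. They complemented Example~\ref{example} by showing that $\gamma(C_\ell^k)\ge1/3$ for all $\ell>k$ with $k\nmid\ell$ and $g\le3$.

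We show that both upper bounds hold as soon as $\ell$ is of order $gk$. For bounded $g$ this order is trivially best possible.

\begin{thm}\label{thm:half}
If $k\nmid\ell$ and $\ell>\max\{2,g-1\}\cdot k$, then $\gamma(C_\ell^k)\le1/2$. Equality holds if $k/g$ is even.
\end{thm}

\begin{thm}\label{thm:third}
If $k\nmid\ell$, the quotient $k/g$ is odd, and $\ell\ge(14g+130)k$, then $\gamma(C_\ell^k)\le1/3$. Equality holds if $g\le3$ or if $3$ divides $k/g$.
\end{thm}

For instance, $\gamma(C_\ell^4)=1/2$ for every $\ell\ge9$ not divisible by $4$. For a prime $k\ge3$, the density is now known for all but $O(k)$ lengths. In general the two theorems leave out $O\big(\sum_{r<k}\gcd(k,r)\big)=k^{1+o(1)}$ lengths, whereas the earlier ones leave out $\Theta(k^2)$.

Our method also applies to $C_\ell^{k-}$. Extending work of Piga, Sales, and Sch\"ulke~\cite{PSaS}, Sarkies~\cite{Sarkies} proved for $\ell\ge k+2$ that $\gamma(C_\ell^{k-})=0$ if and only if $\ell\equiv0,\pm1\pmod k$. Ma and Rong~\cite{MR} showed that $\gamma(C_\ell^{k-})\ge1/3$ if $g=1$ and neither $\ell$ nor $3\ell$ is congruent to $\pm1$ or $\pm2$ modulo $k$. For even $k$ their upper bound is $1/2$, however long the cycle is. We close this gap.

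\begin{thm}\label{thm:minus}
If $g=1$ and $\ell\ge160k$, then $\gamma(C_\ell^{k-})\le1/3$. Equality holds if neither $\ell$ nor $3\ell$ is congruent to $\pm1$ or $\pm2$ modulo $k$.
\end{thm}

In view of the lower bounds quoted above, only the upper bounds need a proof. A \emph{homomorphism} $F\to H$ is a map of the vertex sets that sends edges onto edges. By supersaturation (see~\cite{MZ} and~\cite{Sarkies}), we have $\gamma(F)\le\alpha$ provided that, for each $\eps>0$, every sufficiently large $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\ge(\alpha+\eps)n$ admits a homomorphism $F\to H$. We also use Ramsey's theorem, its product version~\cite{GRS}, and the following form of Erd\H os' theorem~\cite{Erdos}.
\begin{enumerate}[label=(E)]
\item\label{E} Given $s,t\in\mathbb N$ and $\eta>0$, if $X_1,\dots,X_s$ are sufficiently large sets of equal size, then every subset of $X_1\times\dots\times X_s$ of density at least $\eta$ contains a product $Y_1\times\dots\times Y_s$ with $|Y_1|=\dots=|Y_s|=t$.
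\end{enumerate}

Closing a tight walk into a cycle of length $\ell$ amounts to permuting the $k$ vertices of an edge, a viewpoint taken in~\cite{HLS} and by Sankar~\cite{Sankar}. Exchanging two vertices at a time costs about $k$ steps per exchange, and this leads to quadratic lengths. We work instead inside an ordered set of vertices in which all vertices of an edge but one can be moved simultaneously, as long as their order is preserved. The number of exchanges needed then depends only on the number of cycles of the permutation. The combination of Ramsey's theorem with~\ref{E} that produces such a set comes from Sarkies~\cite{Sarkies}, who builds on an idea of Ding, Lamaison, Liu, Wang, and Yang~\cite{DLLWY}. They used it to show that certain densities vanish.

\section{Proof of Theorem~\ref{thm:half}}

Fix $\eps>0$, let $n$ be sufficiently large, and let $H$ be an $n$-vertex $k$-graph with $\delta_{k-1}(H)\ge(1/2+\eps)n$. We construct a homomorphism $C_\ell^k\to H$.

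Write $\ell=hk+r$ with $0<r<k$. Then $h\ge\max\{2,g-1\}$ and $r\ge g$. Denote the edges of the cycle by $e_j=\{j,\dots,j+k-1\}$. The $h+1$ vertices in
\[
P=\{0,\ k,\ k+r,\ 2k+r,\ \dots,\ (h-1)k+r\}
\]
are called \emph{apexes}, and all other vertices of the cycle are \emph{ordinary}. The edges are partitioned into the sets
\[
E_k=\{e_1,\dots,e_r\}\qquad\text{and}\qquad E_p=\{e_{p-k+1},\dots,e_p\}\quad\text{for } p\in P-k\,.
\]
Each edge in $E_p$ contains $p$. It contains no other apex, except that the edges $e_{r+1},\dots,e_k$ of $E_{k+r}$ also contain $k$.

Since $h\ge g-1$, we may choose distinct apexes $p_1,\dots,p_{g-1}$ other than $k+r$. Put
\[
J=\{p_i-k+i\colon 1\le i\le g-1\}\,.
\]
For $j=p_i-k+i$ we have $j\equiv i\pmod g$. Moreover, both $e_j$ and $e_{j+1}$ belong to $E_{p_i}$, because $i<g\le r$. Let $D$ be the directed graph on the ordinary vertices whose arcs are the pairs $(j,j+k)$ of ordinary vertices with $j\notin J$.

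\begin{clm}\label{clm:paths}
The directed graph $D$ is a disjoint union of directed paths.
\end{clm}

\begin{proof}
The orbits of the map $j\mapsto j+k$ are the residue classes modulo $g$. The class of $0$ contains the apexes, and each other class contains an element of $J$. So every orbit loses at least one arc.
\end{proof}

Order the ordinary vertices linearly so that each of these paths is an increasing interval. Split the cycle into two tight paths: $F_0$ has edge set $E_0$, and $F_1$ has the remaining edges $e_1,\dots,e_{\ell-k}$. The only apex in $F_0$ is $0$, and it does not lie in $F_1$. For $i\in\{0,1\}$, let $D_i$ be the spanning subgraph of $D$ consisting of the arcs $(j,j+k)$ with $e_j,e_{j+1}\in F_i$. We call the components of $D_i$ the \emph{$i$-blocks}. They are intervals of our order.

\begin{clm}\label{clm:blocks}
No edge of $F_i$ contains two vertices of the same $i$-block. If every $i$-block is contracted to a single vertex, then each $E_p\subseteq F_i$ yields at most two distinct edges.
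\end{clm}

\begin{proof}
As $\ell>2k$, we may regard the vertices of $F_0$ as the integers from $-k+1$ to $k-1$, and those of $F_1$ as the integers from $1$ to $\ell-1$. Vertices in the same $i$-block are then congruent modulo $k$, while an edge consists of $k$ consecutive integers. This proves the first assertion.

Two consecutive edges $e_j,e_{j+1}\in E_p$ coincide after the contraction whenever $(j,j+k)$ is an arc of $D$. For $p=k+r$ this fails only at $j=k$. For any other $p$ it fails only if $j\in J$, which happens for at most one such $j$.
\end{proof}

Let $b$ be the number of ordinary vertices, and fix a linear order on $V(H)$. Call a $b$-set $B\subseteq V(H)$ \emph{$i$-good} if the increasing bijection from the ordinary vertices to $B$ can be extended to the apexes of $F_i$ so that all edges of $F_i$ are sent onto edges of $H$.

\begin{clm}\label{clm:good}
There is $N=N(k,\ell,\eps)$ such that, for each $i\in\{0,1\}$, every set $W$ of $N$ vertices of $H$ contains an $i$-good set.
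\end{clm}

\begin{proof}
Choose large disjoint intervals $W_1<\dots<W_s$ of $W$ of equal size, one for each $i$-block and in the order of the blocks. Given $z\in W_1\times\dots\times W_s$, send all vertices of the $j$th block to $z_j$. We embed the apexes of $F_i$ into $V(H)\setminus W$ one at a time, treating $k$ before $k+r$. When we reach $p$, we require the edges of $E_p$ to be sent onto edges of $H$. By Claim~\ref{clm:blocks}, this asks for a common neighbour of at most two $(k-1)$-sets, so there are at least $2\eps n-N\ge\eps n$ choices.

By averaging, one fixed embedding of the apexes works for a proportion at least $\eps^{h+1}$ of all $z$. By~\ref{E}, it works for all $z\in Y_1\times\dots\times Y_s$, for some sets $Y_j\subseteq W_j$ of size $\ell$. Now send the $j$th block increasingly and injectively into $Y_j$, for every $j$. Each edge of $F_i$ meets each block at most once, so it is still sent onto an edge of $H$. The image of the ordinary vertices is therefore $i$-good.
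\end{proof}

Colour each $b$-subset of $V(H)$ by the set of those $i$ for which it is $i$-good. Ramsey's theorem gives a monochromatic set of size $N$, and by Claim~\ref{clm:good} its colour is $\{0,1\}$. Hence some set is both $0$-good and $1$-good. Since $F_0$ and $F_1$ have no apex in common, the two extensions together form a homomorphism $C_\ell^k\to H$. \qed

\section{Proof of Theorems~\ref{thm:third} and~\ref{thm:minus}}

In this section $\eps>0$ is fixed, $n$ is sufficiently large, and $H$ is an $n$-vertex $k$-graph with $\delta_{k-1}(H)\ge(1/3+\eps)n$.

An \emph{ordered edge} is a $k$-tuple whose entries form an edge of $H$. Let $\Gamma$ be the graph on the ordered edges in which $x$ and $y$ are adjacent if every tuple $z$ with $z_i\in\{x_i,y_i\}$ for all $i$ is an ordered edge. In particular, there is a loop at every vertex of $\Gamma$, and ordered edges that differ in a single coordinate are adjacent. Both theorems follow from the next statement.

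\begin{prop}\label{prop}
Let $\sigma$ be a permutation of $\{1,\dots,k\}$ with $c$ cycles, counting fixed points, and suppose that one of these cycles has odd length. Then some ordered edge $x$ has distance at most $14c+130$ in $\Gamma$ from $(x_{\sigma(1)},\dots,x_{\sigma(k)})$.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:third} and~\ref{thm:minus}]
Given $\sigma$ as in the proposition, put $t=14c+130$ and take a walk $x=x^0,x^1,\dots,x^t$ in $\Gamma$ with $x^t_j=x_{\sigma(j)}$. Concatenate these tuples and then repeat $x^t$ indefinitely. In the resulting sequence $w_1,w_2,\dots$ any $k$ consecutive terms form an edge. Reading coordinates modulo $k$, we have $w_j=x_j$ for $j\le k$ and $w_j=x_{\sigma(j)}$ for $j>tk$.

For Theorem~\ref{thm:third}, let $\sigma(j)=j-\ell$. This permutation has $g$ cycles of the odd length $k/g$. Since $\ell\ge tk$, we get $w_{\ell+j}=w_j$ for $1\le j\le k$. Thus $j\mapsto w_j$ defines a homomorphism $C_\ell^k\to H$.

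For Theorem~\ref{thm:minus}, let $\sigma(j)=\tau(j-\ell)$, where $\tau$ exchanges $k-1$ and $k$. The map $j\mapsto j-\ell$ is a single cycle, and $\tau$ splits it into two. If $k$ is odd, then one of the two has odd length. If $k$ is even, then parities alternate along the original cycle, so $k-1$ and $k$ lie at odd distance on it and both lengths are odd. As $\ell\ge158k=tk$, we get $w_{\ell+j}=w_j$ for $1\le j\le k-2$. Hence all edges of $C_\ell^k$, except possibly the one starting at $\ell$, are sent onto edges of $H$.
\end{proof}

It remains to prove Proposition~\ref{prop}. An \emph{arrangement} of a $(k-1)$-set $S\subseteq V(H)$ is a $k$-tuple listing the elements of $S+*$, where $*$ is a new symbol. Replacing $*$ by a vertex of $N(S)$ gives an ordered edge, called a \emph{filling} of the arrangement. For arrangements $\alpha$ and $\beta$, possibly of different sets, let $d(\alpha,\beta)$ be the largest distance in $\Gamma$ between a filling of $\alpha$ and a filling of $\beta$. The function $d$ is symmetric and satisfies the triangle inequality. It does not change when the same permutation is applied to the coordinates of $\alpha$ and $\beta$.

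The \emph{cost} of a permutation $\rho$ of $S+*$ is $d(\alpha,\rho\circ\alpha)$, where $\alpha$ is any arrangement of $S$. It does not depend on $\alpha$, it is subadditive under products, and $\rho$ and $\rho^{-1}$ have the same cost. If $\rho$ has the cycle type of $\sigma$, then $\rho\circ\alpha=\alpha\circ\sigma$ for a suitable $\alpha$. So it suffices to find
\begin{equation}\label{goal}
\text{a set $S$ and a permutation of $S+*$ with the type of $\sigma$ and cost at most $14c+130$.}
\end{equation}

For a $(k-2)$-set $R$, let $L(R)$ be the graph on $V(H)\setminus R$ in which $uv$ is an edge if $R+u+v$ is an edge of $H$. Write $u\equiv_Rv$ if $L(R)$ contains a walk of even length from $u$ to $v$, and $u\perp_Rv$ if it contains one of odd length. The first relation is an equivalence relation, and we speak of the \emph{classes} of $L(R)$. When displaying arrangements, we suppress the entries that stay in place.

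\begin{clm}\label{clm:link}
The graph $L(R)$ has at most two classes. Either it is connected and bipartite, or $u\perp_Ru$ holds for all its vertices $u$. Moreover, for arrangements that agree on $R$,
\[
u\equiv_Rv\ \Longrightarrow\ d\big([u,*],[v,*]\big)\le8
\qquad\text{and}\qquad
u\perp_Rv\ \Longrightarrow\ d\big([u,*],[*,v]\big)\le8\,.
\]
\end{clm}

\begin{proof}
All degrees in $L(R)$ exceed $n/3$, so among any three vertices two have a common neighbour. This gives the bound on the number of classes. A bipartite component has more than $2n/3$ vertices and leaves no room for another component, which gives the dichotomy.

Let $x_0\dots x_t$ be a shortest walk from $u$ to $v$ of the given parity. Then $t\le7$, as otherwise a common neighbour of two of $x_0,x_4,x_8$ would shorten it by $2$ or $6$. The case $t=0$ is trivial. For $t\ge1$, the ordered edges $[x_0,x_1],[x_2,x_1],[x_2,x_3],\dots$ form a walk of length $t-1$ in $\Gamma$ between fillings of the two arrangements. One more step at each end allows us to change the filling.
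\end{proof}

Let $U$ and $U'$ be disjoint sets of vertices of the same even size, and let $U\cup U'$ be linearly ordered with $U<U'$. We call the pair $(U,U')$ \emph{tidy} if it has the following properties.
\begin{enumerate}[label=\upshape({\itshape\roman*\,})]
\item\label{box} If $B_1<\dots<B_{k-1}$ are sets of size one or two, each contained in $U$ or in $U'$, then some vertex forms an edge with every transversal of $B_1,\dots,B_{k-1}$.
\item\label{twin} For every $(k-2)$-set $R\subseteq U\cup U'$, each of the sets $U\setminus R$ and $U'\setminus R$ lies in a single class of $L(R)$.
\item\label{type} Whether these two classes coincide, and whether $L(R)$ is bipartite, depends only on $|R\cap U'|$.
\end{enumerate}

\begin{clm}\label{clm:tidy}
For every sufficiently large even $N$ there is $N'=N'(k,N)$ such that any two disjoint sets $W,W'$ of at least $N'$ vertices contain the sets $U\subseteq W$ and $U'\subseteq W'$ of a tidy pair with $|U|=|U'|=N$.
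\end{clm}

\begin{proof}
Order $W\cup W'$ so that $W<W'$. For every subset $T$ of size at most $2k$, identify the elements of $T$ with their ranks and record the following data. For each $(k-2)$-set $R\subseteq T$, record the relation $\equiv_R$ on $T\setminus R$ and whether $L(R)$ is bipartite. For any $k-1$ disjoint subsets of $T$, record whether some vertex forms an edge with all their transversals. By the product Ramsey theorem there are $U\subseteq W$ and $U'\subseteq W'$ of size $N$ such that the record of $T\subseteq U\cup U'$ depends only on $|T\cap U|$ and $|T\cap U'|$. We refer to this as \emph{homogeneity}.

For~\ref{box}, choose large disjoint intervals $X_1<\dots<X_{k-1}$ of equal size, with $X_i$ contained in $U$ or in $U'$ according to where $B_i$ lies. By averaging, some vertex forms an edge with at least a third of their transversals. By~\ref{E}, the conclusion of~\ref{box} holds for some subsets of $X_1,\dots,X_{k-1}$ of sizes $|B_1|,\dots,|B_{k-1}|$. By homogeneity it holds for the $B_i$.

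For~\ref{twin}, homogeneity allows us to assume that all intervals into which $R$ cuts $U$ and $U'$ have more than $2\lceil1/\eps\rceil$ elements. We treat $U$, as the argument for $U'$ is the same. Among three vertices of one interval two are equivalent, so by homogeneity the whole interval lies in one class. Suppose that the two intervals next to some $q\in R\cap U$ lie in different classes. Let $Q=R-q$, and let $Z$ consist of $q$ and these two intervals. By homogeneity,
\[
N(Q+x+y)\cap N(Q+y+z)=\varnothing\qquad\text{for all $x<y<z$ in $Z$.}
\]
For $y\in Z$, let $X_y$ be the union of the sets $N(Q+y+z)$ with $z\in Z$ and $z>y$. For $x<y$ we have $N(Q+x+y)\subseteq X_x\setminus X_y$, and so $|X_x\setminus X_y|\ge(1/3+\eps)n$. Three of the sets $X_y$ have sizes within $\eps n$ of each other. Each of their three symmetric differences then has more than $2n/3$ elements. This is impossible, since a vertex lies in at most two of them.

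Finally,~\ref{type} follows from~\ref{twin} and homogeneity, by comparing $R$ with a set of the same type that cuts $U$ and $U'$ into non-empty intervals.
\end{proof}

Given a tidy pair, we \emph{mark} the first, third, fifth, \dots\ vertex of $U$ and of $U'$. The successor $s^+$ of a marked vertex $s$ is unmarked and lies in the same set as $s$. A \emph{run} of $S\subseteq U\cup U'$ is a set of consecutive elements of $S\cap U$ or of $S\cap U'$. The next claim is the source of our saving: the bound does not depend on the length of the run.

\begin{clm}\label{clm:run}
Let $S$ be a $(k-1)$-set of marked vertices. The cyclic shift of any run of $S$ has cost at most $14$. Consequently, every transposition within $S\cap U$ or within $S\cap U'$ has cost at most $28$.
\end{clm}

\begin{proof}
Let $s_1<\dots<s_j$ be the run, and start from any arrangement of $S$. First replace $s_1$ by $s_j^+$. By~\ref{twin} and Claim~\ref{clm:link}, this moves the arrangement by at most $8$. Next replace $s_i$ by $s_{i-1}^+$ for all $2\le i\le j$ simultaneously. Finally, replace $s_i^+$ by $s_i$ for all $1\le i\le j$ simultaneously. In each of the last two operations, property~\ref{box} provides adjacent fillings of the old and the new arrangement, so the arrangement moves by at most $3$. Altogether $s_1$ has been replaced by $s_j$, and $s_i$ by $s_{i-1}$ for $i\ge2$.

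A transposition within $S\cap U$ or $S\cap U'$ is the product of such a shift and the inverse of another.
\end{proof}

For such a set $S$, the non-empty sets among $S\cap U$, $S\cap U'$, and $\{*\}$ are called \emph{parts}. Two parts are \emph{$b$-linked} if every transposition of an element of one with an element of the other has cost at most $b$.

\begin{clm}\label{clm:cycles}
Let $T_1,\dots,T_s$ be distinct parts such that any two consecutive ones are $b$-linked. Every cycle type on $T_1\cup\dots\cup T_s$ with $c'$ cycles is realised by a permutation that fixes all other elements and has cost at most $14(c'+1)+(s-1)b$.
\end{clm}

\begin{proof}
List $T_1,\dots,T_s$ one after another, each in increasing order. Cut the list into $c'$ intervals of the prescribed lengths and shift each interval cyclically. Since
\[
(t_1\ \dots\ t_j)=(t_1\ \dots\ t_i)(t_i\ t_{i+1})(t_{i+1}\ \dots\ t_j)\,,
\]
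the resulting permutation is a product of at most $c'+1$ shifts of runs and at most $s-1$ transpositions between consecutive parts. Now apply Claim~\ref{clm:run}.
\end{proof}

We use Claim~\ref{clm:tidy} twice. First take a tidy pair $(U_0,U_0')$ whose sets are large enough for a second application, and let $M$ be the set of marked vertices of $U_0$. Suppose that for some $(k-1)$-set $S\subseteq M$, some transposition of $*$ with a vertex of $S$ has cost at most $60$. Conjugating it with the transpositions from Claim~\ref{clm:run} shows that $S$ and $\{*\}$ are $116$-linked. Then Claim~\ref{clm:cycles} gives~\eqref{goal}. We may therefore assume that
\begin{equation}\label{assume}
\text{for $S\subseteq M$, every transposition involving $*$ has cost more than $60$.}
\end{equation}
The next step is akin to the analysis of apex pairs and base pairs in~\cite{PSS}.

\begin{clm}\label{clm:I}
There is a set $I\subseteq V(H)\setminus U_0$ with $|I|>n/3$ such that, for every $(k-2)$-set $R\subseteq M$, the graph $L(R)$ is connected and bipartite, and $I$ is one of its sides.
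\end{clm}

\begin{proof}
If $L(R)$ were not connected and bipartite, then Claim~\ref{clm:link} would give $d([u,*],[*,u])\le8$ for $u\in M\setminus R$, contrary to~\eqref{assume}. By~\ref{twin}, one side $I(R)$ of $L(R)$ is disjoint from $U_0$. It has more than $n/3$ vertices. It suffices to show that $I(R)\subseteq I(R')$ whenever $R=Q+q$ and $R'=Q+q'$ are distinct $(k-2)$-subsets of $M$.

Suppose that $w\in I(R)\setminus I(R')$, and pick $u\in M\setminus(R\cup R')$. Then
\[
w\perp_Ru\,,\qquad w\equiv_{R'}u\,,\qquad\text{and}\qquad q\equiv_{Q+u}q'\,.
\]
By Claim~\ref{clm:link} applied to $L(Q+w)$, one of the three relations on the left below holds. In each case we obtain the chain on the right, where we suppress $Q$ and each arrow is a move of length at most $8$ from Claim~\ref{clm:link}:
\begin{align*}
q'\perp_{Q+w}q'&\colon & [q',u,*]&\to[q',w,*]\to[*,w,q']\to[*,u,q']\,,\\
q\equiv_{Q+w}q'&\colon & [q,*,u]&\to[q,w,*]\to[q',w,*]\to[q',u,*]\to[q,u,*]\,,\\
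q\perp_{Q+w}q'&\colon & [q,*,u]&\to[q,w,*]\to[*,w,q']\to[*,u,q']\to[*,u,q]\,.
\end{align*}
In the last case we continue to $[*,q,u]$ by Claim~\ref{clm:run}, at a further cost of at most $28$. Each chain then performs a transposition involving $*$ at cost at most $60$, contradicting~\eqref{assume}.
\end{proof}

Now take a tidy pair $(U,U')$ with $U\subseteq M$ and $U'\subseteq I$. From here on, marked vertices refer to this pair. For $0\le t\le k-1$, fix a $(k-1)$-set $S_t$ of marked vertices with exactly $t$ vertices in $U'$. We name its parts after $U$, $U'$, and $*$, and we write \emph{linked} for $44$-linked.

By~\ref{type}, each $t\in\{0,\dots,k-2\}$ is of exactly one of three kinds, according to the behaviour of the $(k-2)$-sets $R\subseteq U\cup U'$ with $|R\cap U'|=t$. We call $t$
\begin{itemize}
\item \emph{mixed} if $U\setminus R$ and $U'\setminus R$ lie in the same class of $L(R)$,
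\item \emph{bipartite} if they lie in different classes and $L(R)$ is bipartite, and
\item \emph{split} if they lie in different classes and $L(R)$ is not bipartite.
\end{itemize}
By Claim~\ref{clm:I}, the value $t=0$ is bipartite.

\begin{clm}\label{clm:kinds}
Let $0\le t\le k-2$.
\begin{enumerate}[label=\upshape({\itshape\alph*\,})]
\item\label{split} If $t$ is split, then $*$ is linked to $U$ in $S_t$ and to $U'$ in $S_{t+1}$.
\item\label{bip} If $t$ is bipartite, then $*$ is linked to $U'$ in $S_t$ provided that $t\ge1$, and to $U$ in $S_{t+1}$ provided that $t\le k-3$.
\item\label{mix} If $t\ge1$ is mixed, then $U$ is linked to $U'$ in $S_t$.
\end{enumerate}
\end{clm}

\begin{proof}
Let $R$ be any $(k-2)$-set of marked vertices with $|R\cap U'|=t$, and let $u\in U\setminus R$ and $u'\in U'\setminus R$ be marked. We consider the sets $R+u$ and $R+u'$. Since these choices are arbitrary, all the required transpositions will be covered.

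If $t$ is split, then $u\perp_Ru$ and $u'\perp_Ru'$. So $(u\ *)$ and $(u'\ *)$ have cost at most $8$, which proves~\ref{split}.

In the other two cases, define a bijection $\phi\colon R+u+*\to R+u'+*$ that fixes $R$. If $t$ is bipartite, put $\phi(u)=*$ and $\phi(*)=u'$. If $t$ is mixed, put $\phi(u)=u'$ and $\phi(*)=*$. By Claim~\ref{clm:link}, we have $d(\alpha,\phi\circ\alpha)\le8$ for every arrangement $\alpha$ of $R+u$. Hence conjugation by $\phi$ changes costs by at most $16$. For $s\in R\cap U$ and $s'\in R\cap U'$, the transpositions $(s\ u)$ of $R+u+*$ and $(s'\ u')$ of $R+u'+*$ have cost at most $28$. In the bipartite case their conjugates are $(s\ *)$ and $(s'\ *)$, which proves~\ref{bip}. In the mixed case the conjugate of $(s'\ u')$ is $(s'\ u)$, which proves~\ref{mix}.
\end{proof}

If, for some $1\le t\le k-2$, two different pairs of parts of $S_t$ are linked, then Claim~\ref{clm:cycles} gives~\eqref{goal} with cost at most $14c+102$. Assume that this never happens, and let $1\le t\le k-2$. If $t-1$ is bipartite, then $*$ is linked to $U$ in $S_t$. By Claim~\ref{clm:kinds}, $t$ can then be neither mixed nor bipartite, so it is split. Likewise, if $t-1$ is split, then $*$ is linked to $U'$ in $S_t$, and $t$ must be bipartite. By induction, all even $t$ are bipartite and all odd $t$ are split. This alternation is a local counterpart of the parity structure found by Ma and Rong~\cite{MR}.

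Let $a$ be the length of an odd cycle of $\sigma$. If $a=1$, we use $S_1$, where $*$ is linked to $U$. We fix the single vertex of $S_1\cap U'$ and realise the other $c-1$ cycles on $(S_1\cap U)+*$. By Claim~\ref{clm:cycles} this costs at most $14c+44$.

If $a\ge3$, then $a-2$ is split, so $*$ is linked to $U'$ in $S_{a-1}$. We realise one cycle on the $a$ elements of $(S_{a-1}\cap U')+*$, and the other cycles, if there are any, on $S_{a-1}\cap U$. By Claim~\ref{clm:cycles} this costs at most $72+14c$. In both cases~\eqref{goal} holds, and Proposition~\ref{prop} is proved. \qed

\section{Concluding remarks}

Our theorems need $\ell$ to be of order $gk$, because each cycle of the permutation is handled separately. When $g$ is proportional to $k$, this is still quadratic. We do not know whether the factor $g$ is necessary. In particular, is there an absolute constant $K$ such that $\gamma(C_\ell^k)\le1/2$ for all $\ell\ge Kk$? The constants in Theorems~\ref{thm:third} and~\ref{thm:minus} have not been optimised.

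Lengths below $2k$ seem to require a different idea. The proof of Theorem~\ref{thm:half} uses an apex that shares no edge with any other apex, whereas for $\ell<2k$ any two vertices of $C_\ell^k$ lie in a common edge. For $k=4$, the lengths not covered are exactly $5$, $6$, and $7$.

Finally, suppose that $g\ge4$ and that $k/g$ is coprime to $6$. In this case Theorem~\ref{thm:third} gives only an upper bound, and we have not determined $\gamma(C_\ell^k)$, even for very long cycles. The smallest uniformity in which this occurs is $k=20$.

\end{document}
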